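# Cut-independent condition number bounds for BDDC and FETI-DP on unfitted meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second order elliptic problem in two or three dimensions is discretized by a stabilized cut finite element method on a Cartesian grid of width $h$. The grid is divided into cubes of side $H$ without regard to the geometry, so the substructures may be thin, disconnected or perforated. For the Dirichlet problem it is proved that BDDC and FETI-DP, with deluxe scaling and one average per face, have condition number at most $C(1+\log H/h)^2$. The constant is the same for all domains resolved by the fine grid. For Neumann boundaries in three dimensions this bound is shown to fail for every scaling and every bounded number of primal constraints. It is restored for BDDC, also in the presence of unfitted material interfaces, by filling the cut cubes with fictitious material. The constant then involves an extension constant of the materials, but not the position of the cuts, the number of subdomains or the jumps of the coefficients.

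## 1 Introduction

We study substructuring preconditioners for elliptic problems whose boundary and material interfaces are not fitted by the mesh. The problem is approximated by a cut finite element method with Nitsche terms and a ghost penalty [7, 8, 9, 15]. The background grid has width $h$ and is partitioned into cubes of side $H$, so neither a mesh generator nor a graph partitioner is needed. In exchange, nothing is known about the part of the domain that lies in a given cube. Our goal is to decide whether BDDC [10] and FETI-DP [13] keep their classical bound $CL^2$, where throughout

$$L:=1+\log (H/h),$$

with a bounded number of primal constraints per subdomain.

The theory for fitted meshes requires regular subdomains [21], or at least planar John or Jones domains [17], and does not apply here. The closest earlier work is that of Badia and Verdugo [4], who consider an unfitted method without ghost penalty. They show that standard BDDC can break down, and they give a remedy that is provably robust but expensive. Their cheaper variants, based on stiffness scaling and subdivided edges, are supported by heuristic arguments and experiments. See [5] for a recent application of BDDC to unfitted elements.

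Cut-independent estimates are known for other solvers. These include splittings into a global problem and a problem on the cut cells [14, 18], and multigrid methods; see [3] and the references therein. A Dirichlet–Neumann method for two materials of high contrast is proposed in [2]. To our knowledge, no polylogarithmic bound with boundedly many constraints per subdomain has been proved for BDDC or FETI-DP when the geometry cuts the subdomains arbitrarily.

The answer depends on the boundary condition.

- For the Dirichlet problem, deluxe scaling and face averages give the bound $CL^2$ (Theorem 1). No assumption is made on the domain at scales larger than $h$. With multiplicity or stiffness scaling the condition number can grow like $H/h$ (Theorem 3).
- For a flat Neumann boundary in three dimensions, BDDC with $n$ constraints per subdomain can have condition number at least $cH/((n+1)hL)$, whatever the scaling and the constraints (Theorem 4). The local problems must therefore be changed.
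- If the cut cubes are filled with fictitious material, boundedly many explicit constraints give the bound $CL^2$ for mixed boundary conditions and for interfaces of arbitrary contrast (Theorem 2). Here $C$ is proportional to an extension constant of the materials.

The algorithm is built as follows. The stabilization couples cells across the faces of the cubes, so each substructure receives copies of some unknowns of its neighbors. In the analysis, local functions are then mapped to a standard conforming space on the whole cube. Both devices are used by Dryja, Galvis and Sarkis [12] for discontinuous Galerkin methods.

Deluxe averaging [11] minimizes an energy on each class of shared unknowns [20], so it is enough to exhibit one good common value on each class. For the Dirichlet problem we find it by a nonlinear construction: at each node we take, between the extreme values proposed by the neighbors, the number nearest to zero. For the general problem we combine the fictitious domain idea [1] with orthogonality constraints of the kind used in adaptive and frugal coarse spaces [16, 20]. No eigenvalue problem is solved.

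Section 2 states the problem, its discretization and the local forms. Section 3 introduces the Schur complements. Section 4 defines the preconditioners and states the upper bounds, and Section 5 develops the tools for proving them. Section 6 contains the lower bounds. Two auxiliary lemmas are proved in Appendices A and B.

## 2 Differential and discrete problems

### 2.1 Differential problem

Let $d\in\{2,3\}$. Let $\Omega^1,\dots,\Omega^m\subset\mathbb R^d$ be disjoint bounded open sets with Lipschitz boundaries, called *materials*, with constant coefficients $\rho^\alpha>0$. No bound on the Lipschitz character is assumed. For $1\le\alpha<\beta\le m$ put $\Gamma^{\alpha\beta}=\partial\Omega^\alpha\cap\partial\Omega^\beta$. Up to null sets, the rest of $\partial\Omega^\alpha$ consists of a closed Dirichlet part $\Gamma^{\alpha0}$ and a Neumann part.

For $u=(u^1,\dots,u^m)$ set $u^0=0$. On $\Gamma^{\alpha\beta}$, with $\beta=0$ or $\beta>\alpha$, write
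$$[u]=u^\alpha-u^\beta,\qquad \{u\}=\partial_nu^\alpha+\partial_nu^\beta ,$$
where $n$ is the outer normal of $\Omega^\alpha$. The problem is: *find $u\in\prod_\alpha H^1(\Omega^\alpha)$, with $[u]=0$ on every $\Gamma^{\alpha\beta}$, such that*
$$\sum_\alpha\rho^\alpha(\nabla u^\alpha,\nabla v^\alpha)_{\Omega^\alpha}=\sum_\alpha (f,v^\alpha)_{\Omega^\alpha}\tag{2.1}$$
*for all $v$ in the same space.* We assume that its solution is unique. By the *Dirichlet problem* we mean the case $m=1$, $\rho^1=1$, $\Gamma^{10}=\partial\Omega^1$, and we then drop the superscripts.

Let $C_{\rm ext}\ge1$ be the infimum of the constants $C$ with the following property. For each $\alpha$, every $v\in H^1(\Omega^\alpha)$ that vanishes near $\Gamma^{\alpha0}$ has an extension $\tilde v\in H^1_{\rm loc}(\mathbb R^d)$ with
$$\|\nabla\tilde v\|_{\mathbb R^d}^2\le C\|\nabla v\|^2_{\Omega^\alpha}.\tag{2.2}$$
Here and below $\|\cdot\|_U$ is the $L^2(U)$ norm. The number $C_{\rm ext}$ does not involve the grid or the coefficients. It is finite if the materials are connected, and it does not increase when Dirichlet holes are cut out of the interior of a material.

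### 2.2 Discrete problem

Cover $\mathbb R^d$ by a Cartesian grid of closed cells of side $h$. We assume that each $\partial\Omega^\alpha$ meets the grid hyperplanes in a set of surface measure zero. A set $\mathcal T$ of cells is identified with its union. We denote by $X(\mathcal T)$ the space of continuous functions on $\mathcal T$ that belong on each cell to $\mathbb Q_p$, the polynomials of degree at most $p\ge1$ in each variable. We use equispaced Lagrange nodes, and $I_h$ is nodal interpolation.

A cell is *active* for $\alpha$ if it meets $\Omega^\alpha$, and $\mathcal T^\alpha$ is the set of these cells. An active cell is *cut* if it is not contained in $\Omega^\alpha$. We require that the fine grid resolve the geometry in the following sense.

**Assumption.** There are an integer $\ell\ge1$ and $c_0\in(0,1]$ such that every cut cell $T\in\mathcal T^\alpha$ belongs to a connected patch $\omega=\omega_T^\alpha\subset\mathcal T^\alpha$, lying within $\ell$ layers of cells around $T$, with
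$$|T\cap\partial\Omega^\alpha|\le h^{d-1}/c_0,\qquad |\omega\cap\Omega^\alpha|\ge c_0h^d,\qquad |\omega\cap\Gamma^{\alpha0}|\ge c_0h^{d-1}\ \text{ if $T$ meets }\Gamma^{\alpha0}.$$

Arbitrarily small cuts are allowed, and nothing is required at larger scales. For instance, in the Dirichlet problem $\Omega$ may be any Lipschitz union of cubes of a second, generically shifted grid of width $h$.

Let $V=\prod_\alpha X(\mathcal T^\alpha)$. Put $\rho^{\alpha0}=\rho^\alpha$ and $\rho^{\alpha\beta}=\rho^\alpha\rho^\beta/(\rho^\alpha+\rho^\beta)$. The discrete problem is posed in $V$, with the left side of (2.1) replaced by
$$\begin{aligned}a(u,v)={}&\sum_\alpha\rho^\alpha\Big((\nabla u^\alpha,\nabla v^\alpha)_{\Omega^\alpha}+\sum_{T\in\mathcal T^\alpha\ \rm cut}g_T^\alpha(u^\alpha,v^\alpha)\Big)\\&+\sum_{\alpha,\beta}\rho^{\alpha\beta}\int_{\Gamma^{\alpha\beta}}\Big(\frac\gamma h[u][v]-\{u\}[v]-\{v\}[u]\Big)ds .\end{aligned}\tag{2.3}$$
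The ghost penalty is $g_T^\alpha(u,v)=h^{-2}(u-\pi u,v-\pi v)_{\omega_T^\alpha}$, where $\pi$ is the $L^2(\omega_T^\alpha)$ projection onto $\mathbb Q_p$.

We write $x\lesssim y$ if $x\le Cy$, and $x\asymp y$ if also $y\lesssim x$. All constants $c,C$ depend only on $d,p,m,\ell,c_0$ and $\gamma$.

On a cell $T$, for $v\in\mathbb Q_p$,
$$\|v\|_T^2\asymp h^d\max_x v(x)^2,\qquad\|\nabla v\|_T^2\asymp h^{d-2}\max_{x,y}|v(x)-v(y)|^2,\tag{2.4}$$
where the maxima may be taken over $T$ or over its nodes. Hence, on a connected set $\omega$ of boundedly many cells,
$$h^{d-2}\max_{x,y\in\omega}|v(x)-v(y)|^2\lesssim\|\nabla v\|_\omega^2,\qquad v\in X(\omega).\tag{2.5}$$
If $\omega=\omega_T^\alpha$ and $T$ meets $\Gamma^{\alpha0}$, then (2.5) and the Assumption give
$$h^{d-2}\max_\omega v^2\lesssim\|\nabla v\|_\omega^2+h^{-1}\|v\|^2_{\omega\cap\Gamma^{\alpha0}}.\tag{2.6}$$
Each cell lies in boundedly many patches, so such estimates can be summed.

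### 2.3 Substructures and local forms

Group the cells into a Cartesian grid of closed cubes $Q_i$ of side $H\ge8\ell h$. Let $Q_i^+$ be $Q_i$ enlarged by $\ell$ layers of cells. Let $\mathcal T_i^\alpha\subset Q_i^+$ consist of the cells of $\mathcal T^\alpha$ in $Q_i$, together with the patches of those that are cut. The local space is $V_i=\prod_\alpha X(\mathcal T_i^\alpha)$.

We split $a=\sum_ia_i$, with $a_i$ defined on $V_i$, as follows. For $K\in\mathcal T^\alpha$, the volume integral over $K\cap\Omega^\alpha$ and the penalty integral over $K\cap\Gamma^{\alpha0}$ are divided equally among the at most $2^d$ indices $i$ with $K\in\mathcal T_i^\alpha$. Every other contribution of a cell $T$ to (2.3), including $g_T^\alpha$, goes to the cube that contains $T$. Define
$$e_i(u)=\sum_\alpha\rho^\alpha\Big(\|\nabla u^\alpha\|^2_{\mathcal T_i^\alpha}+h^{-1}\|u^\alpha\|^2_{\Gamma^{\alpha0}\cap\mathcal T_i^\alpha}\Big)+\sum_{1\le\alpha<\beta}\rho^{\alpha\beta}h^{-1}\|[u]\|^2_{\Gamma^{\alpha\beta}\cap Q_i}.\tag{2.7}$$

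**Lemma 1.** *There is $\gamma_0=\gamma_0(d,p,m,\ell,c_0)$ such that, for $\gamma\ge\gamma_0$, we have $a_i(u,u)\asymp e_i(u)$ for all $u\in V_i$.*

The proof is in Appendix A. We fix $\gamma\ge\gamma_0$. By the lemma and uniqueness in (2.1), the matrix $A$ of $a$ is positive definite.

We also need the *filled problem*. For each material $\alpha$ that meets $Q_i$, replace $\mathcal T_i^\alpha$ by $\mathcal T_i^\alpha\cup Q_i$ and add
$$\rho^\alpha(\nabla u^\alpha,\nabla v^\alpha)_{Q_i\setminus\mathcal T^\alpha}$$
to $a_i$. Only cubes met by a boundary or an interface are changed. The assembled space, form and matrix are denoted by $\underline V$, $\underline a$ and $\underline A$. The map $R:\underline V\to V$ deletes the new unknowns. Lemma 1 remains true with the enlarged sets in (2.7), and $\underline A$ is positive definite.

## 3 Schur complement matrices and classes of unknowns

The definitions of this section apply to both the original and the filled problem.

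An *unknown* is a pair of a material $\alpha$ and a node. It belongs to substructure $i$ if the node lies in $\mathcal T_i^\alpha$. It is *interior* if it belongs to one substructure only, and *shared* if it belongs to several. A *class* $G$ is a maximal set of shared unknowns that belong to the same set $N_G$ of substructures. It is a *face class* if $N_G=\{i,j\}$ and $Q_i\cap Q_j$ is a face, that is, has dimension $d-1$.

The *slab* of a face of $Q_i$ is the set of points within distance $\ell h$ of the hyperplane containing that face. Since $\mathcal T_k^\alpha\subset Q_k^+$ for all $k$, we have the following facts.

- The cubes indexed by $N_G$ touch one another, so each substructure has boundedly many classes.
- A face class lies in the slab of its face.
- Every other class of substructure $i$ lies in the slabs of two perpendicular faces of $Q_i$.

The interior block of $a_i$ is a principal submatrix of the global matrix, and hence is invertible. Let $S_i$ be the Schur complement of $a_i$ on the space $W_i$ of shared values. We identify $w_i\in W_i$ with its discrete harmonic extension, which minimizes $a_i$ among the functions of $V_i$ with these values. Put
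$$W=\prod_iW_i,\qquad S=\operatorname{diag}(S_i),\qquad |w|_S^2=\sum_ia_i(w_i,w_i).$$
Let $\widehat W\subset W$ be the subspace on which all copies of each unknown agree.

For $i\in N_G$, let $S_{i,G}$ be the principal submatrix of $S_i$ belonging to $G$. Then
$$|z|_{i,G}^2:=\langle S_{i,G}z,z\rangle=\min a_i(v,v),\tag{3.1}$$
where the minimum is over $v\in V_i$ equal to $z$ on $G$ and to zero at all other shared unknowns. The sum $\sum_{i\in N_G}S_{i,G}$ is a principal submatrix of the assembled Schur complement, so it is positive definite.

## 4 BDDC and FETI-DP with deluxe scaling

A *scaling* is a family of matrices $D_{i,G}$ with $\sum_{i\in N_G}D_{i,G}=I$. It defines a projection $E:W\to\widehat W$ by
$$(Ew)_G=\sum_{i\in N_G}D_{i,G}w_{i,G}.$$
A *primal constraint* is a linear functional on a class $G$ that is required to take the same value on all $w_{i,G}$, $i\in N_G$. The primal constraints define a space $\widetilde W$ with $\widehat W\subset\widetilde W\subset W$.

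Suppose that the restriction $\widetilde S$ of $S$ to $\widetilde W$ is positive definite. The BDDC preconditioner is
$$M^{-1}=A_{II}^{-1}+\mathcal HE\widetilde S^{-1}E^T\mathcal H^T,$$
where $A_{II}^{-1}$ solves the interior problems and $\mathcal H$ is the discrete harmonic extension. Let $\|E\|$ and $\|I-E\|$ denote operator norms on $(\widetilde W,|\cdot|_S)$.

The operator $M^{-1}A$ is the identity on interior functions. On discrete harmonic functions it equals $EE^*$, where $E^*$ is the energy adjoint of $E:\widetilde W\to\widehat W$. Since $E=I$ on $\widehat W$, we have $EE^*\ge I$. Therefore
$$1\le\lambda(M^{-1}A)\le\|E\|^2,\qquad \operatorname{cond}(M^{-1}A)=\|E\|^2\ \text{ if there is an interior unknown.}\tag{4.1}$$

For FETI-DP, let $B$ be a jump matrix with kernel $\widehat W$, and let $B_D^TB=I-E$. The dual matrix $B\widetilde S^{-1}B^T$ is preconditioned by $B_DSB_D^T$. On the multiplier space $B\widetilde W$, the eigenvalues of the preconditioned operator lie in $[1,\|I-E\|^2]$; see [19, Theorem 4.1]. As $\|E\|\le1+\|I-E\|$, a bound for $\|I-E\|$ serves both methods.

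*Deluxe scaling* is the choice $D_{i,G}=(\sum_{k\in N_G}S_{k,G})^{-1}S_{i,G}$. It gives $\sum_iS_{i,G}(w_{i,G}-(Ew)_G)=0$, and thus
$$q_G(w):=\sum_{i\in N_G}|w_{i,G}-(Ew)_G|^2_{i,G}=\min_z\sum_{i\in N_G}|w_{i,G}-z|_{i,G}^2 .\tag{4.2}$$
Since each substructure has boundedly many classes,
$$|(I-E)w|_S^2\lesssim\sum_Gq_G(w).\tag{4.3}$$

### 4.1 The Dirichlet problem

Here the original local matrices are used.

**Theorem 1.** *Consider the Dirichlet problem with deluxe scaling. Let the primal constraints include the arithmetic mean over every face class. Then $\widetilde S$ is positive definite, and the condition numbers of BDDC and FETI-DP are at most*
$$C\Big(1+\log\frac Hh\Big)^2 .$$
*The constant depends only on $d,p,\ell,c_0$ and $\gamma$.*

*Proof.* By (4.1), the corresponding bound for FETI-DP, and (4.3), the theorem follows from the next lemma. ∎

**Lemma 2.** *In the setting of Theorem 1, $\widetilde S$ is positive definite and $\sum_Gq_G(w)\lesssim L^2|w|_S^2$ for all $w\in\widetilde W$.*

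This lemma is proved in Section 5.

### 4.2 Mixed boundary conditions and interfaces

In this subsection all local objects are those of the filled problem. For each material $\alpha$ meeting $Q_k$, let $\phi_{k,\alpha}\in V_k$ minimize $a_k(\phi,\phi)$ under the following conditions: component $\alpha$ has mean one over $Q_k$, and the other components have mean zero. The minimizer is unique, because every component of a function of zero energy is constant.

On each class $G$ we use the primal constraints
$$\begin{aligned}&\text{(i) the mean of the values of material }\alpha\text{ on }G,\text{ for each }\alpha\text{ occurring in }G;\\&\text{(ii) }z\mapsto\langle S_{k,G}D_{j,G}z,(\phi_{k,\alpha})_G\rangle,\ \text{ for } j\ne k \text{ in } N_G\text{ and each }\alpha\text{ meeting }Q_k.\end{aligned}\tag{4.4}$$
There are at most $3m$ of them on a face class, and boundedly many on any class.

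**Theorem 2.** *Let $\underline M^{-1}$ be the BDDC preconditioner of the filled problem, with deluxe scaling and the constraints (4.4). Then $\underline M^{-1}$ is well defined, and*
$$\operatorname{cond}(R\underline M^{-1}R^TA)\le C\,C_{\rm ext}\Big(1+\log\frac Hh\Big)^2 .$$
*The constant $C$ depends only on $d,p,m,\ell,c_0$ and $\gamma$. In particular, the bound is independent of $\rho^1,\dots,\rho^m$.*

*Proof.* Lemma 3 below, with (4.1) and (4.3), gives $\underline A^{-1}\le\underline M^{-1}\le CL^2\underline A^{-1}$. For any vector $r$,
$$\langle R\underline A^{-1}R^Tr,r\rangle=\sup_{0\ne\underline u\in\underline V}\frac{\langle r,R\underline u\rangle^2}{\underline a(\underline u,\underline u)} .$$
This is at most $\langle A^{-1}r,r\rangle$, because $a(R\underline u,R\underline u)\le\underline a(\underline u,\underline u)$. By Lemma 4 it is at least $c\,C_{\rm ext}^{-1}\langle A^{-1}r,r\rangle$. ∎

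**Lemma 3.** *In the setting of Theorem 2, $\widetilde S$ is positive definite and $\sum_Gq_G(w)\lesssim L^2|w|_S^2$ for all $w\in\widetilde W$.*

**Lemma 4.** *For every $u\in V$ there is $\underline u\in\underline V$ with $R\underline u=u$ and $\underline a(\underline u,\underline u)\lesssim C_{\rm ext}\,a(u,u)$.*

Lemma 3 is proved at the end of Section 5, and Lemma 4 in Appendix B.

**Remark.** The proofs use the discretization only through the splitting $a=\sum_ia_i$ and Lemma 1. They therefore apply to any other stabilization with these properties. They do not cover unstabilized methods with arbitrarily small cuts, and the constants are not claimed to be uniform in $p$.

## 5 Cutoffs and extensions

In this section we collect the tools for Lemmas 2 and 3. Poincaré and trace inequalities at the scale $H$ will be applied only on whole cubes.

Let $\Sigma$ be the union of the $(d-2)$-dimensional faces of all the cubes, and put
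$$\delta(x)=h+\operatorname{dist}(x,\Sigma).$$
The function $\delta$ varies by a bounded factor on every cell and on every patch. We first record a standard logarithmic Hardy inequality.

**Lemma 5.** *For $v\in H^1(Q_i)$,*
$$\|v/\delta\|_{Q_i}^2\lesssim L^2\big(\|\nabla v\|_{Q_i}^2+H^{-2}\|v\|_{Q_i}^2\big).$$

*Proof.* It suffices to treat one $(d-2)$-dimensional face of $Q_i$. Slicing perpendicularly to it, we may assume that $d=2$ and $\delta=h+r$, where $r$ is the distance to a corner. We may also assume that $v$ is smooth. The region $r\ge H/2$ contributes at most $4H^{-2}\|v\|_{Q_i}^2$.

Let $f=\chi(r)v$, where $\chi=1$ for $r\le H/2$, $\chi=0$ for $r\ge H$, and $\chi$ is linear in between. For $r\le H$,
$$\Phi(r):=\int_0^r\frac{t\,dt}{(h+t)^2}\le\frac r{h+r}\log\Big(1+\frac rh\Big)\le\frac{Lr}{h+r}.$$
On each ray from the corner, integration by parts gives
$$\int_0^H\frac{f^2\,r\,dr}{(h+r)^2}=-2\int_0^Hff'\Phi\,dr\le2L\Big(\int_0^H\frac{f^2\,r\,dr}{(h+r)^2}\Big)^{1/2}\Big(\int_0^H(f')^2r\,dr\Big)^{1/2}.$$
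The left side is therefore at most $4L^2\int_0^H(f')^2r\,dr$. Integration over the angle completes the proof. ∎

The next lemma takes the place of the usual face and edge lemmas. It holds for both the original and the filled problem.

**Lemma 6.** *If $i\in N_G$ and $u\in V_i$, then*
$$|u_G|_{i,G}^2\lesssim e_i(u)+\sum_\alpha\rho^\alpha\|u^\alpha/\delta\|^2_{\mathcal T_i^\alpha\cap Q_i}.\tag{5.1}$$

*Proof.* Each cell of $\mathcal T_i^\alpha$ outside $Q_i$ lies in the patch $\omega$ of a cell $T\subset Q_i$. By (2.5) and $\delta\ge h$,
$$\|u^\alpha/\delta\|_\omega^2\lesssim\|u^\alpha/\delta\|_T^2+\|\nabla u^\alpha\|_\omega^2 .$$
Hence $Y:=\sum_\alpha\rho^\alpha\|u^\alpha/\delta\|^2_{\mathcal T_i^\alpha}$ is bounded by a constant times the right side of (5.1).

We shall construct nodal values $\theta^\alpha(x)\in[0,1]$ with two properties. First, they equal one on $G$ and zero at the other shared unknowns of substructure $i$. Second, for all materials $\alpha,\beta$ and all nodes $x,y$ of a cell $K\subset Q_i^+$,
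$$|\theta^\alpha(x)-\theta^\beta(y)|\lesssim h/\delta_K,\qquad \delta_K:=\min_K\delta.\tag{5.2}$$
Condition (5.2) is automatic on cells with $\delta_K\lesssim h$. If $G$ is not a face class, then $\delta\lesssim h$ on $G$, so we may take the indicator of $G$.

Suppose that $G$ is the class of a face $F$. Let $s(x)$ be the distance to the slab of $F$, and $s'(x)$ the distance to the union of the slabs of the other faces of $Q_i$. Then
$$\delta\le C_1(h+s+s').$$
Indeed, if the nearest other slab is perpendicular to $F$, then $\operatorname{dist}(x,\Sigma)\le s+s'+2\ell h$. If it is parallel to $F$, then $s+s'\ge H/2$. It follows that
$$\theta=\frac{s'}{\max(h,s+s')}$$
satisfies $|\nabla\theta|\lesssim1/\delta$.

At a shared unknown with $\delta>2C_1h$ we have $s+s'>h$, so the unknown lies in exactly one slab. If this is the slab of $F$, the unknown belongs to $G$ and $\theta=1$. Otherwise it does not belong to $G$ and $\theta=0$. We take $\theta^\alpha=\theta$, except at the shared unknowns with $\delta\le2C_1h$, where we take the indicator of $G$. Both properties then hold.

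Now let $v^\alpha=I_h(\theta^\alpha u^\alpha)$. On a cell $K$ write $v=\theta_Ku+\varepsilon$, where the number $\theta_K$ is one of the nodal values $\theta^\alpha(x)$ on $K$. By (5.2),
$$\max_K|\varepsilon^\alpha|\lesssim(h/\delta_K)\max_K|u^\alpha|.$$
We use (2.4), the bound $|K\cap\partial\Omega^\alpha|\lesssim h^{d-1}$, and $\rho^{\alpha\beta}\le\min(\rho^\alpha,\rho^\beta)$. They show that all terms of (2.7) on $K$, evaluated at $\varepsilon$, are bounded by a constant times
$$\sum_\alpha\rho^\alpha h^{d-2}\max_K|\varepsilon^\alpha|^2\lesssim\sum_\alpha\rho^\alpha\|u^\alpha/\delta\|_K^2 .$$
The sums run over the $\alpha$ with $K\in\mathcal T_i^\alpha$. Thus $e_i(v)\lesssim e_i(u)+Y$, and (5.1) follows from (3.1) and Lemma 1. ∎

We now turn to the Dirichlet problem.

**Definition (the extension $Z_i$).** For $u\in V_i$, let $Z_iu\in X(Q_i)$ equal $u$ at the nodes of the active cells in $Q_i$, and zero at all other nodes. Extend it to $\mathbb R^d$ by repeated even reflection in the faces of the cubes. If $Q_i$ does not meet $\Omega$, put $Z_iu=0$ and $e_i=0$.

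Thus $Z_iu=u$ on the active cells of $Q_i$. On every cube, $Z_iu$ is a congruent copy of its restriction to $Q_i$.

**Lemma 7.** *For the Dirichlet problem and $u\in V_i$,*
$$\|\nabla Z_iu\|_{Q_i}^2+h^{d-2}\sum_{T\subset Q_i,\ T\not\subset\Omega}\max_T(Z_iu)^2\lesssim e_i(u).$$

*Proof.* Every cut cell meets $\partial\Omega$, so (2.6) bounds the part of the sum over cut cells. A node of an inactive cell lies outside $\Omega$. It is therefore either a node of a cut cell of $Q_i$ or a zero of $Z_iu$. This bounds the rest of the sum and, by (2.4), the gradient on the inactive cells. On the active cells $Z_iu=u$. ∎

**Lemma 8.** *In the setting of Theorem 1, let $w\in\widetilde W$, and let $\mu_i$ be the mean of $Z_iw_i$ over $Q_i$. If $Q_i$ and $Q_j$ have a common face $F$, then*
$$H^{d-2}|\mu_i-\mu_j|^2\lesssim e_i(w_i)+e_j(w_j).$$

*Proof.* Let $G$ be the class of $F$, possibly empty. Let $F_h$ be the set of nodes on $F$ outside the slabs of the other faces. It has at least $c(H/h)^{d-1}$ elements.

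Let $U$ consist of the $2\ell+1$ layers of cells of $Q_i$ next to $F$. The trace and Poincaré inequalities on $Q_i$, with Lemma 7, give
$$\|Z_iw_i-\mu_i\|_U^2\lesssim hH\,e_i(w_i).$$
Every node of $G$ lies in an active cell of $U$ or in the patch of a cut cell of $U$. Hence (2.4) and (2.5) give
$$h^d\sum_{x\in G}|w_i(x)-\mu_i|^2+h^d\sum_{x\in F_h}|Z_iw_i(x)-\mu_i|^2\lesssim hH\,e_i(w_i).\tag{5.3}$$
The same holds for $j$.

Suppose first that at least half of the nodes of $F_h$ lie in $\Omega$. These nodes belong to $G$, so $G$ has at least $c(H/h)^{d-1}$ elements. Let $\bar w$ be the common mean of $w_i$ and $w_j$ on $G$. Then (5.3) gives $H^{d-2}|\bar w-\mu_i|^2\lesssim e_i(w_i)$, and likewise for $j$.

Otherwise at least half of the nodes of $F_h$ lie outside $\Omega$. By Lemma 7, the sum of $h^d(Z_iw_i)^2$ over these nodes is at most $Ch^2e_i(w_i)$. Together with (5.3) this gives $H^{d-2}\mu_i^2\lesssim e_i(w_i)$, and likewise for $j$. In both cases the lemma follows. ∎

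We can now prove the two main lemmas.

**Proof of Lemma 2.** Let $w\in\widetilde W$ and $v_k=Z_kw_k$.

If $|w|_S=0$, then $v_k$ is the constant $\mu_k$ by Lemma 7. All these constants agree by Lemma 8, and they vanish because some cubes do not meet $\Omega$. So $w_k=0$ on the active cells of $Q_k$, and by (2.5) also on their patches. Hence $\widetilde S$ is positive definite.

Fix a class $G$. Let $\mathcal D_G$ be the sum of $e_l(w_l)$ over all cubes $Q_l$ that touch a cube indexed by $N_G$. Define a finite element function $z$ on $\mathbb R^d$ by its nodal values
$$z(x)=\operatorname{median}\Big(0,\ \min_{k\in N_G}v_k(x),\ \max_{k\in N_G}v_k(x)\Big).$$
Thus $z(x)$ is the point of the interval $[\min_kv_k(x),\max_kv_k(x)]$ nearest to zero. The minimum, maximum and median are $1$-Lipschitz in the maximum norm. So, for all $i\in N_G$ and all nodes $x,y$,
$$|z(x)-z(y)|\le\max_{k\in N_G}|v_k(x)-v_k(y)|,\tag{5.4}$$
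$$|z(x)|\le|v_i(x)|,\tag{5.5}$$
$$|z(x)-v_i(x)|\le\max_{k\in N_G}|v_k(x)-v_i(x)|.\tag{5.6}$$

Fix $i\in N_G$. We estimate the two terms of (5.1) for $u=w_i-z$.

By (5.4), (2.4) and Lemma 7,
$$\|\nabla z\|_{Q_i^+}^2\lesssim\sum_{k\in N_G}\|\nabla v_k\|^2_{Q_k}\lesssim\mathcal D_G .$$
The set $\partial\Omega\cap\mathcal T_i$ is covered by the patches $\omega_T$ of the cut cells $T\subset Q_i$. On each of them, (2.5) and (5.5) give
$$h^{-1}\|z\|^2_{\partial\Omega\cap\omega_T}\lesssim h^{d-2}\max_{\omega_T}z^2\lesssim h^{d-2}\max_Tv_i^2+\|\nabla z\|^2_{\omega_T}.$$
Summing and using Lemma 7 again, we obtain $e_i(z)\lesssim\mathcal D_G$. Therefore
$$e_i(w_i-z)\lesssim\mathcal D_G.\tag{5.7}$$

For $k\in N_G$, the mean of $v_i-v_k$ over $Q_i$ is $\mu_i-\mu_k$. One can pass from $Q_i$ to $Q_k$ across at most $d$ faces, through cubes that touch $Q_i$. Lemma 8 thus gives $H^{d-2}|\mu_i-\mu_k|^2\lesssim\mathcal D_G$. By (5.6), (2.4), Lemma 5 and the Poincaré inequality,
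$$\begin{aligned}\|(v_i-z)/\delta\|^2_{Q_i}&\lesssim\sum_{k\in N_G}\|(v_i-v_k)/\delta\|_{Q_i}^2\\&\lesssim L^2\sum_{k\in N_G}\Big(\|\nabla(v_i-v_k)\|^2_{Q_i}+H^{d-2}|\mu_i-\mu_k|^2\Big)\lesssim L^2\mathcal D_G.\end{aligned}\tag{5.8}$$

Since $w_i=v_i$ on the active cells of $Q_i$, Lemma 6 with (5.7) and (5.8) gives
$$|w_{i,G}-z_G|_{i,G}^2\lesssim L^2\mathcal D_G .$$
The vector $z_G$ is the same for all $i\in N_G$, so it is admissible in (4.2). Hence $q_G(w)\lesssim L^2\mathcal D_G$. Each $e_l(w_l)$ occurs in boundedly many of the sums $\mathcal D_G$, and Lemma 1 completes the proof. ∎

**Proof of Lemma 3.** Let $w\in\widetilde W$. If $|w|_S=0$, every component $w_k^\alpha$ is constant. By (4.4)(i), the constants agree wherever an unknown is shared. So $w\in\widehat W$, and $w=0$ because $\underline A$ is positive definite.

For general $w\in\widetilde W$ write $w_k=w_k'+\phi_k$, where $\phi_k$ is the combination of the $\phi_{k,\alpha}$ whose components have the same means over $Q_k$ as those of $w_k$. The components of $w_k'$ have mean zero. The minimizing property of the $\phi_{k,\alpha}$ gives $a_k(w_k',\phi_k)=0$, and so $a_k(w_k',w_k')\le a_k(w_k,w_k)$.

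In the filled problem each component of $w_k'$ is defined on all of $Q_k$. Lemma 6, Lemma 5, the Poincaré inequality and Lemma 1 therefore give
$$|w'_{k,G}|_{k,G}^2\lesssim L^2e_k(w_k')\lesssim L^2a_k(w_k,w_k).\tag{5.9}$$

Let $q_G(\cdot,\cdot)$ be the symmetric bilinear form of $q_G$, and let $\phi=(\phi_k)$. Since $\sum_kS_{k,G}(w_{k,G}-(Ew)_G)=0$,
$$\begin{aligned}q_G(w,\phi)&=\sum_{k\in N_G}\langle S_{k,G}(w_{k,G}-(Ew)_G),(\phi_k)_G\rangle\\&=\sum_{k\in N_G}\sum_{j\in N_G\setminus\{k\}}\langle S_{k,G}D_{j,G}(w_{k,G}-w_{j,G}),(\phi_k)_G\rangle=0\end{aligned}$$
by (4.4)(ii). Taking $z=0$ in (4.2), we conclude that
$$q_G(w)\le q_G(w)+q_G(\phi)=q_G(w-\phi)\le\sum_{k\in N_G}|w_{k,G}'|^2_{k,G}.$$
It remains to insert (5.9) and sum over $G$. ∎

## 6 Lower bounds

In this section we show that the choices made in Section 4 are needed. Both examples use $m=1$, $\rho=1$, the original local matrices, and a box
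$$\Omega_t=(-3H-h/2,\,3H+h/2)^{d-1}\times(-3H-h/2,\,t),$$
where the origin is a corner of the cubes.

At least the fraction $2^{-d}$ of every cut cell lies in $\Omega_t$, and we take $\omega_T=T$. The ghost penalty then vanishes identically, so the examples apply equally to the unstabilized method. The loss is caused by thin substructures and not by small cut cells.

By (4.1), every nonzero $w\in\widetilde W$ gives
$$\operatorname{cond}(M^{-1}A)\ge \frac{a(u,u)}{|w|_S^2},\qquad u=\mathcal HEw.\tag{6.1}$$

*Multiplicity scaling* gives equal weights to all copies of an unknown. *Stiffness scaling* gives weights proportional to the diagonal entries of the local matrices.

**Theorem 3.** *Consider the Dirichlet problem on $\Omega_{3h/2}$. Use the arithmetic means on the face classes and any constraints on the other classes. With multiplicity or stiffness scaling,*
$$\operatorname{cond}(M^{-1}A)\ge c\,H/h.$$

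*Proof.* Let $Q_1=[0,H]^{d-1}\times[-H,0]$, and let $F$ be its upper face. The cells on both sides of $F$ are uncut, so both scalings give the weight $1/2$ on the class of $F$.

Let $w_i=0$ for $i\ne1$, and let $w_1$ have the shared values of
$$\eta=I_h\Big[\Big(1+\frac{x_d}H\Big)\sin\frac{2\pi x_1}H\prod_{1<k<d}\sin\frac{\pi x_k}H\Big].$$
This function vanishes on the other faces of $Q_1$ and has nodal mean zero on $F$. Hence $w\in\widetilde W$ and $|w|_S^2\lesssim H^{d-2}$.

On $F$ we have $u=\eta/2$. Applying (2.5) and (2.6) to the columns of two cells above $F$, we get
$$a(u,u)\gtrsim h^{-1}\|u\|_F^2\gtrsim H^{d-1}/h.$$
The claim follows from (6.1). ∎

**Theorem 4.** *Let $d=3$. Consider $\Omega_{h/2}$ with a Dirichlet condition on the bottom and Neumann conditions elsewhere. Take any scaling, and any primal constraints for which $\widetilde S$ is positive definite. If the classes of each substructure carry at most $n$ constraints in total, then*
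$$\operatorname{cond}(M^{-1}A)\ge\frac{c}{n+1}\,\frac{H/h}{1+\log(H/h)} .$$

*Proof.* Put $N=2n+1$. We may assume $H\ge4Nh$, since otherwise the bound is trivial. Let $r$ be the largest multiple of $4h$ not exceeding $H/N$, so that $r\ge H/(2N)$.

Let $\psi(x_1,x_2)=(1-4|x_1|/r)_+\,\zeta(x_2)$. Here $\zeta$ is piecewise linear, takes the values $0,1,0,-1,0$ at $0,r/4,r/2,3r/4,r$, and vanishes outside $[0,r]$. Consider the finite element functions
$$\eta(x)=\sum_{k=0}^{N-1}b_k\,\psi(x_1,x_2-kr).$$

Let $Q_1=[-H,0]\times[0,H]^2$ and $Q_2=[0,H]^3$. Their active cells are those in the layer $0\le x_3\le h$. Their classes carry at most $2n<N$ constraints, so we can choose $b\ne0$ such that all these functionals vanish on $\eta$. Let $w_1$ and $w_2$ have the shared values of $\eta$, and let all other $w_i$ be zero. Then $w\in\widetilde W$. The planar Dirichlet integral of $\psi$ does not depend on $r$, so
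$$|w|_S^2\lesssim h\sum_kb_k^2.$$

Let $\Lambda=\{0\}\times[0,H]\times\{h\}$. The nodes of $\Lambda$ other than its endpoints belong to the class shared by $Q_1$ and $Q_2$ only. On this class $w_1=w_2=\eta$, so $Ew=\eta$ there for every scaling. On the classes of the two endpoints, $\eta$ and all $w_i$ vanish. Hence $u=\eta$ on $\Lambda$.

The cube $P=[0,H]^2\times[h-H,h]$ consists of active cells and has $\Lambda$ as an edge. A finite element function $v$ on a square of side $H$ satisfies the discrete Sobolev inequality
$$\max v^2\lesssim L\big(\|\nabla v\|^2+H^{-2}\|v\|^2\big);$$
see [6, Section 4.9]. We apply it to $u-\bar u$ on the slices of $P$ with $x_2$ constant, where $\bar u$ is the mean of $u$ over $P$, and then use the Poincaré inequality on $P$. Since $\eta$ has mean zero on $\Lambda$,
$$r\sum_kb_k^2\asymp\|\eta\|_\Lambda^2\le\|u-\bar u\|_\Lambda^2\lesssim L\|\nabla u\|_P^2\lesssim L\,a(u,u).$$
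By (6.1), the condition number is at least $cr/(hL)$. ∎

With the original local matrices, a bound $CL^2$ for this problem thus requires $n+1\ge cH/(hL^3)$. This applies to deluxe scaling and to adaptively chosen constraints as well. The boxes $\Omega_{h/2}$ have uniformly bounded $C_{\rm ext}$, so Theorem 2 gives $CL^2$ for the same problem with a bounded number of constraints.

## A Proof of Lemma 1

In this proof the implicit constants do not depend on $\gamma$. Let $b_i(u)$ be the sum of the volume and ghost penalty terms of $a_i(u,u)$. Let $j_i(u)$ be the sum of the surface terms of (2.7).

We use the Remez inequality. If $q$ is a polynomial of bounded degree, $P$ is a cube, and $U\subset P$ satisfies $|U|\ge c|P|$, then $\|q\|_P\lesssim\|q\|_U$. It holds because, by compactness, the measure of $\{|q|\le t\}$ in the unit cube tends to zero with $t$, uniformly over polynomials of norm one.

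Let $\omega=\omega_T^\alpha$ for a cut cell $T\subset Q_i$, and let $v=u^\alpha$. The Remez inequality and the Assumption give $\|\nabla\pi v\|_\omega\lesssim\|\nabla\pi v\|_{\omega\cap\Omega^\alpha}$. By (2.4), $\|\nabla(v-\pi v)\|^2_\omega\lesssim g_T^\alpha(v,v)$. Consequently
$$\|\nabla v\|_\omega^2\lesssim\|\nabla v\|^2_{\omega\cap\Omega^\alpha}+g_T^\alpha(v,v).$$
Conversely, $g_T^\alpha(v,v)\lesssim\|\nabla v\|_\omega^2$ by (2.5), since $\pi v$ approximates $v$ at least as well as a constant.

Every cell of $\mathcal T_i^\alpha$ lies in $\Omega^\alpha$ or in one of these patches. Its volume integral enters $a_i$ with a weight between $2^{-d}$ and $1$. Therefore
$$b_i(u)\asymp\sum_\alpha\rho^\alpha\|\nabla u^\alpha\|^2_{\mathcal T_i^\alpha}.$$

On a cell $T\subset Q_i$ with $|T\cap\Gamma^{\alpha\beta}|>0$, (2.4) and the Assumption give
$$\Big|\int_{T\cap\Gamma^{\alpha\beta}}\{u\}[u]\,ds\Big|\lesssim\big(\|\nabla u^\alpha\|_T+\|\nabla u^\beta\|_T\big)\,h^{-1/2}\|[u]\|_{T\cap\Gamma^{\alpha\beta}} .$$
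The weight $\rho^{\alpha\beta}$ does not exceed the coefficient of any material involved. So the sum of these terms in $a_i(u,u)$ is bounded in modulus by
$$Cb_i(u)^{1/2}j_i(u)^{1/2}\le\tfrac12b_i(u)+C_2\,j_i(u).$$
The penalty terms of $a_i(u,u)$ lie between $2^{-d}\gamma j_i(u)$ and $\gamma j_i(u)$. The lemma follows with $\gamma_0=2^d(C_2+1)$. ∎

## B Proof of Lemma 4

We extend each component separately. Fix $\alpha$, write $v=u^\alpha$, and put
$$\mathcal N=\|\nabla v\|^2_{\mathcal T^\alpha}+h^{-1}\|v\|^2_{\Gamma^{\alpha0}}.$$
Obtain $v_0$ from $v$ by setting to zero the nodal values of all active cells that meet $\Gamma^{\alpha0}$. By (2.6) and (2.4),
$$h^{d-2}\sum_x|v(x)-v_0(x)|^2+\|\nabla v_0\|^2_{\mathcal T^\alpha}\lesssim\mathcal N,\tag{B.1}$$
where the sum runs over the nodes of $\mathcal T^\alpha$. The function $v_0$ vanishes near $\Gamma^{\alpha0}$. By (2.2), its restriction to $\Omega^\alpha$ has an extension $\tilde v$ with $\|\nabla\tilde v\|_{\mathbb R^d}^2\lesssim C_{\rm ext}\mathcal N$.

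For a node $x$, let $P_x$ be the cube of side $2(\ell+1)h$ centered at $x$. Let $v_h$ be the finite element function on $\mathbb R^d$ whose value at $x$ is the mean of $\tilde v$ over $P_x$. The Poincaré inequality on cubes of side $O(h)$, with (2.4), gives $\|\nabla v_h\|_{\mathbb R^d}\lesssim\|\nabla\tilde v\|_{\mathbb R^d}$.

Let $x$ be a node of an active cell $T$. Put $\omega=\omega_T^\alpha$ if $T$ is cut, and $\omega=T$ otherwise. The set $\omega\cap\Omega^\alpha$ lies in $P_x$ and has measure at least $c_0h^d$, and $\tilde v=v_0$ on it. We compare both $v_h(x)$ and $v_0(x)$ with the mean over this set. The Poincaré inequality on $P_x$ and (2.5) give
$$h^{d-2}|v_h(x)-v_0(x)|^2\lesssim\|\nabla\tilde v\|_{P_x}^2+\|\nabla v_0\|^2_\omega.\tag{B.2}$$

Define $\underline u^\alpha$ to equal $v$ at the nodes of $\mathcal T^\alpha$ and $v_h$ at all other nodes. By (2.4), (B.1) and (B.2),
$$\|\nabla\underline u^\alpha\|_{\mathbb R^d}^2\lesssim\|\nabla v_h\|_{\mathbb R^d}^2+h^{d-2}\sum_x|v(x)-v_h(x)|^2\lesssim C_{\rm ext}\mathcal N .$$
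Restrict $\underline u^\alpha$ to the cubes that meet $\Omega^\alpha$. Then $R\underline u=u$. Multiplying by $\rho^\alpha$, summing over $\alpha$ and using Lemma 1, we find that the terms added in the filled problem are bounded by $C\,C_{\rm ext}\,a(u,u)$. ∎
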